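\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the stable determination of cardiac ischemias of arbitrary size\\ from a single boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determination of an ischemic region in the nonlinear, time-dependent monodomain equation. The datum is the potential generated by one localized stimulus, recorded on a portion of the boundary for an arbitrarily short time. The region has reduced but nonzero conductivity, and it need not be small, convex or connected. For every nonnegative stimulus we prove a global stability estimate with a double logarithmic modulus. The modulus is logarithmic unless the gradient of the potential never jumps at some point of the interface. Such points do not exist when the conductivity contrast exceeds an explicit threshold, and for any contrast they do not exist for a generic stimulus. We show that a logarithmic modulus is the best possible. For finite-dimensional families of regions we obtain Lipschitz stability from finitely many point values of the potential.
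\end{abstract}

\section{Introduction}

A region of the heart that receives too little blood conducts less than healthy tissue, and it no longer produces the ionic currents that sustain the activation front. The electric potential can be recorded on the endocardium, and one would like to know how accurately such a recording determines the ischemic region. The main constraint is that only one activation is available.

Beretta, Cavaterra, Cerutti, Manzoni and Ratti \cite{BCCMR} studied this problem for the monodomain equation and for inclusions of vanishing volume. They derived an asymptotic formula and a reconstruction algorithm, later extended to a model with a gating variable in \cite{BCR}, and they left the analysis of larger inclusions open. For regions of finite size, uniqueness from one measurement has been published when the region is a perfect insulator: see \cite{BCP} for the stationary model and \cite{ABFPV} for the time-dependent one.

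The same difference between insulating and conducting regions appears for the linear heat equation. One measurement determines a cavity with logarithmic stability \cite{CRV}. For a conducting inclusion, the uniqueness theorem of Elayyan and Isakov \cite{EI} and the logarithmic estimate of Di Cristo and Vessella \cite{DV} use infinitely many measurements. With one measurement there are local results \cite{Bel}, formulas giving partial information on the position of the inclusion \cite{IK}, and estimates that also require the temperature in the whole body at some time \cite{Poi}. Recently, Lipschitz stability from one random input was proved for finite-dimensional classes of $W^{2,\infty}$ conductivities \cite{ASS}. We have found no global stability estimate for a conducting inclusion of general shape from a single boundary measurement, even in the linear case.

Here we prove such estimates for the nonlinear model of \cite{BCCMR}. If two recordings differ by $\eps$, the Hausdorff distance between the two interfaces is at most $C(\log|\log\eps|)^{-\eta}$. It is at most $C|\log\eps|^{-\eta}$ if one of the interfaces has no \emph{silent point}, that is, no point where the gradient of the potential is continuous at all times. This condition holds for generic stimuli. It holds for all stimuli and all admissible inclusions if the ischemic conductivity is low enough, which is the regime described in \cite{BCCMR}. In that regime one activation gives the type of modulus that \cite{DV} obtains from all boundary measurements, and this type is optimal. For finite-dimensional families of inclusions the stability is Lipschitz, with no condition on silent points.

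The proof has two main parts. For short times the potential behaves like a wave, which meets the inclusion at normal incidence where it first arrives. The reflection of this wave determines a patch of the interface, with a logarithmic error. An energy estimate then shows that the difference of the two potentials inside the inclusion cannot oscillate rapidly. This carries the information from the patch to the whole interface without losing a second logarithm.

Several tools are borrowed. The Laplace transform with a large parameter is used as in the enclosure method \cite{IK}, and the weighted estimates are those of Agmon \cite{Ag}. The test functions in Section~\ref{s:uniq} come from the $T$-coercivity approach to interior transmission problems \cite{BCH}. The reduction of a small displacement of the interface to an oblique derivative problem goes back to Bellout and Friedman \cite{BF}.

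Section~\ref{s:model} contains the model and the results, and Section~\ref{s:direct} the estimates for the direct problem. The short time analysis is in Section~\ref{s:short}. Section~\ref{s:uniq} proves the qualitative uniqueness needed in Section~\ref{s:stab}, where we establish the stability estimates. Silent points are studied in Section~\ref{s:silent}, and Lipschitz stability and optimality in Section~\ref{s:lip}. One technical proof is postponed to the Appendix.

\section{The monodomain model and the main results}\label{s:model}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set of class $C^{2+\alpha}$, $0<\alpha<1$. Let $\Gamma\subset\partial\Omega$ be relatively open and nonempty, and let $T>0$. We normalize the resting and peak potentials to $0$ and $1$. In the presence of an ischemic region $D$ the transmembrane potential solves
\begin{equation}\label{P}
\begin{cases}
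u_t-\dv(K_D\nabla u)+\chi_{\Omega\setminus D}f(u)=0 &\text{in }\Omega\times(0,T),\\
K_0\nabla u\cdot\nu=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $K_D=K_0\chi_{\Omega\setminus D}+K_1\chi_D$ and $\nu$ denotes outer unit normals. We fix a compact set $Q\subset\Omega$ with $\Omega\setminus Q$ connected, and we assume the following.
\begin{itemize}
\item[(H1)] $K_0,K_1$ are smooth bounded symmetric matrix fields on $\R^n$, and $K_1$ and $K_0-K_1$ are uniformly positive definite.
\item[(H2)] $f\in C^\infty(\R)$, $f(0)=f(1)=0$ and $f'(0)>0$.
\item[(H3)] $u_0\in C^{2+\alpha}(\overline\Omega)$, $0\le u_0\le1$, $u_0\not\equiv0$, $K_0\nabla u_0\cdot\nu=0$ on $\partial\Omega$, and $Q\cap\supp u_0=\emptyset$.
\end{itemize}
The cubic $f(u)=A^2u(u-u_*)(u-1)$, $0<u_*<1$, satisfies (H2). Condition (H3) describes a localized stimulus, as in the simulations of \cite{BCCMR} and in \cite{ABFPV}. We also fix an open set $O$ with $Q\subset O\Subset\Omega\setminus\supp u_0$.

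Given $r_0,M_0>0$, let $\cD$ be the class of nonempty open sets $D\subset Q$ such that $\Omega\setminus\overline D$ is connected and $\partial D$ is of class $C^{2+\alpha}$ with constants $r_0,M_0$. The last condition means that in the ball of radius $r_0$ around each boundary point, $D$ is the subgraph, over the tangent plane, of a function with $C^{2+\alpha}$ norm at most $M_0$. We write $D^k\to D$ if $D^k=\Phi^k(D)$, where the diffeomorphisms $\Phi^k$ are the identity outside $O$, are bounded in $C^{2+\alpha}$ and tend to the identity in $C^2$. The class $\cD$ is sequentially compact for this convergence.

The objects introduced so far are the \emph{a priori data}. We denote by $u_j$ the solution corresponding to $D_j$, by $u^+$ and $u^-$ the restrictions of $u$ to $\Omega\setminus\overline D$ and to $D$, and by $d_H$ the Hausdorff distance.

\begin{definition}
A point $x\in\partial D$ is \emph{silent} if $\partial_\nu u^+(x,t)=\partial_\nu u^-(x,t)$ for all $t\in(0,T)$.
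\end{definition}

When $K_1=\kappa K_0$, a point is silent exactly when no current crosses the interface there at any time. Our main result is the following.

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H3)}. Let $D_1,D_2\in\cD$ and $0<\eps\le e^{-3}$ satisfy
\[
\|u_1-u_2\|_{L^2(\Gamma\times(0,T))}\le\eps .
\]
\begin{itemize}
\item[(i)] There are $C,\eta>0$, depending only on the a priori data, such that
\[
d_H(\partial D_1,\partial D_2)\le C\,(\log|\log\eps|)^{-\eta}.
\]
\item[(ii)] Let $\cD_0\subset\cD$ be a closed family of inclusions without silent points, and let $D_1\in\cD_0$. There are $C,\eta>0$, depending only on the a priori data and on $\cD_0$, such that
\[
d_H(\partial D_1,\partial D_2)\le C\,|\log\eps|^{-\eta}.
\]
\end{itemize}
\end{theorem}

For a positive matrix field $\sA$, let $d_{\sA}$ be the distance of the Riemannian metric $\sA^{-1}$ on $\R^n$. The boundary of each component $D'$ of $D\in\cD$ is connected, because $\Omega\setminus\overline D$ is. Let $\ell(D)$ be the supremum, over all components $D'$ and all $x\ne y$ in $\partial D'$, of the ratio between the $K_0^{-1}$-distance from $x$ to $y$ measured along $\partial D'$ and $d_{K_0}(x,y)$. By compactness $\ell$ is bounded on $\cD$.

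\begin{theorem}\label{T2}
Assume {\rm(H1)--(H3)} and let $D\in\cD$.
\begin{itemize}
\item[(a)] If $K_1=\kappa K_0$ with a constant $\kappa<\ell(D)^{-2}$, then $D$ has no silent points. In particular, if $\kappa<(\sup_{\cD}\ell)^{-2}$, Theorem~\ref{T1}(ii) holds with $\cD_0=\cD$ for every stimulus.
\item[(b)] For arbitrary $K_1$, the stimuli for which $D$ has no silent points form an open dense subset, in the $C^{2+\alpha}$ norm, of those satisfying {\rm(H3)}.
\end{itemize}
\end{theorem}

For a ball and constant scalar conductivities $k_0>k_1$, the condition in (a) reads $k_0/k_1>\pi^2/4$.

We call a closed family $\mathcal F\subset\cD$ \emph{finite-dimensional} if there is $L>0$ with the following property. Whenever $D_1,D_2\in\mathcal F$ and $d=d_H(\partial D_1,\partial D_2)\le1/L$, there is a diffeomorphism $\Phi$, equal to the identity outside $O$, with $\Phi(D_1)=D_2$ and $\|\Phi-{\rm id}\|_{C^{2+\alpha}}\le Ld$. The unions of ellipsoids that belong to $\cD$ are an example.

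\begin{theorem}\label{T3}
Assume {\rm(H1)--(H3)} and let $\mathcal F$ be finite-dimensional. There are $C,\delta>0$ such that, for every finite $\delta$-dense set $\mathcal N\subset\Gamma\times(0,T)$ and all $D_1,D_2\in\mathcal F$,
\[
d_H(\partial D_1,\partial D_2)\le C\max_{\mathcal N}|u_1-u_2| .
\]
\end{theorem}

\begin{theorem}\label{T4}
Assume {\rm(H1)--(H3)}. Let $D\in\cD$ be such that its small $C^{2+\alpha}$ perturbations belong to $\cD$. There is $c>0$ such that for every small $d>0$ there are $D_1,D_2\in\cD$, tending to $D$ as $d\to0$, with
\[
d_H(\partial D_1,\partial D_2)\ge cd,\qquad
\|u_1-u_2\|_{L^\infty(\partial\Omega\times(0,T))}\le\exp\big(-c\,d^{-\frac{n-1}{3(n+3)}}\big).
\]
\end{theorem}

Thus Theorem~\ref{T1}(ii) is optimal up to the value of $\eta$. Below, $C$ and $c$ denote positive constants that do not depend on the large parameter $\tau$ or on the index $k$ of a sequence.

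\section{Estimates for the direct problem}\label{s:direct}

\subsection{Well posedness}

\begin{proposition}\label{p:direct}
For $D\in\cD$, problem \eqref{P} has a unique bounded weak solution, and $0\le u\le1$. The functions $u^\pm$ are bounded in $C^{2+\alpha,1+\alpha/2}$, uniformly for $D\in\cD$. If $D^k\to D$, the solutions converge uniformly. If $\Phi(D_1)=D_2$, where $\Phi$ is the identity outside $O$ and is close to the identity in $C^{2+\alpha}$, then on each side of $\partial D_1$
\begin{equation}\label{lipdep}
\|u_2\circ\Phi-u_1\|_{C^{2+\alpha,1+\alpha/2}}\le C\|\Phi-{\rm id}\|_{C^{2+\alpha}}.
\end{equation}
\end{proposition}

\begin{proof}
Existence, uniqueness and a uniform H\"older bound are standard, see \cite[Section 3]{BCCMR}. The constants $0$ and $1$ are solutions of the equation, so $0\le u\le 1$. Flattening $\partial D$ and folding one side onto the other turns the transmission problem into a parabolic system with complementing boundary conditions, to which the Schauder estimates apply \cite[Ch.~III, \S13 and Ch.~VII]{LSU}. The compatibility conditions on $\partial D$ hold because $u_0$ vanishes nearby. Continuity in $D$ follows from compactness and uniqueness. Finally, $u_2\circ\Phi-u_1$ solves a linear transmission problem across $\partial D_1$ whose data are $O(\|\Phi-{\rm id}\|_{C^{2+\alpha}})$ in the Schauder norms.
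\end{proof}

\subsection{The Laplace transform}

Fix $T_1\in(0,T)$. For $\tau>0$ put
\[
\widehat w(x)=\int_0^{T_1}e^{-\tau^2t}w(x,t)\,dt,\qquad v=\widehat u,\qquad \phi=-\tau^{-1}\log v .
\]

\begin{proposition}\label{p:lap}
For large $\tau$, uniformly in $D\in\cD$, we have in $O$
\begin{equation}\label{veq}
e^{-C\tau}\le v\le1,\qquad \dv(K_D\nabla v)=(\tau^2+q)v,\qquad q=f'(0)\chi_{\Omega\setminus D}+o(1).
\end{equation}
For $x\in O$ and fixed $R$, the function $y\mapsto v(x+y/\tau)/v(x)$ is bounded above and below by positive constants on $|y|\le R$, and is bounded in $C^{1+\alpha}$ on each side of the rescaled interface. In particular $0\le\phi\le C$ and $|\nabla\phi|\le C$.
\end{proposition}

\begin{proof}
We work on a slightly larger set than $O$. Since $f(u)/u$ is bounded, $u$ is a nonnegative solution of a linear equation with bounded coefficients. It is bounded below for small times at a point where $u_0>0$. Moser's Harnack inequality \cite{Mo} then gives $u(x,t)\ge e^{-C/t}$. Integrating over $1/\tau<t<2/\tau$ we get $v\ge e^{-C\tau}$.

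The equation in \eqref{veq} holds with $qv=\chi_{\Omega\setminus D}\widehat{f(u)}+e^{-\tau^2T_1}u(\cdot,T_1)$. In $O$ we have $u\le Ct$, hence $|f(u)-f'(0)u|\le Ctu$. Splitting the integral at $t=\tau^{-1/2}$ gives $\widehat{tu}\le\tau^{-1/2}v+Ce^{-\tau^{3/2}}=o(v)$. This proves \eqref{veq}. The rescaled function solves an elliptic equation with bounded coefficients, so the last statements follow from the Harnack inequality and the piecewise $C^{1+\alpha}$ estimate \cite[Ch.~III, \S16]{LU}.
\end{proof}

\subsection{Propagation of smallness}

Let $K\in\{K_0,K_1\}$, let $G$ be open, and suppose that in $G\times(0,T')$
\begin{equation}\label{ineq}
|z_t-\dv(K\nabla z)|\le M|z|,\qquad z(\cdot,0)=0,\qquad \|z\|_{C^{2+\alpha,1+\alpha/2}}\le M.
\end{equation}
Extend $z$ by zero to $t<0$. We use two classical consequences of Carleman estimates \cite{Is,EV,Ve}, in which $\theta\in(0,1)$.
\begin{itemize}
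\item[(C1)] Let $P\subset\overline G$ be a piece of a $C^{2+\alpha}$ hypersurface with one side in $G$, and let $T''<T'$. If $|z|+|\nabla z|\le\eps$ on $P\times(0,T')$, then $|z|\le C\eps^\theta$ on $B\times(0,T'')$ for a ball $B$ on that side.
\item[(C2)] There is $N_0$ such that, if $r$ is small, $B_{N_0r}(x)\subset G$ and $t\le T'$, then
\[
\sup_{B_{2r}(x)\times(0,t-r^2)}|z|\le C\Big(\sup_{B_r(x)\times(0,t)}|z|\Big)^\theta .
\]
\end{itemize}
The constants depend on $P$ only through its size and regularity, and they do not depend on $r$. We also use the qualitative form of these facts: a weak solution of the differential inequality in a connected set vanishes if it has zero Cauchy data on a piece of the boundary.

\begin{proposition}\label{p:small}
Let $G$ be a bounded connected Lipschitz open set, and let $z$, $P$, $\eps$, $T''$ be as in \eqref{ineq} and {\rm(C1)}, with $\eps$ small. There is $\eta_0>0$ such that, with $\tau=|\log\eps|^{\eta_0}$ and for $t\le T''$,
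\[
|z|+|\nabla z|\le C\tau^2e^{-\tau^2}\ \text{ where }\dist(x,\partial G)\ge\tau^{-2},\qquad
|z|+|\nabla z|\le C\tau^{-2}\ \text{ in }\overline G .
\]
The constants depend on $G$ only through its diameter and its Lipschitz character.
\end{proposition}

\begin{proof}
Join the ball of (C1) to a point at distance $r/2$ or more from $\partial G$ by a chain of balls. The chain first follows a path of bounded length with a fixed small radius, and then the axis of an interior cone with geometrically decreasing radii. It has $O(|\log r|)$ balls, and the sum of the squared radii is as small as we wish. Iterating (C2) gives $|z|\le C\eps^{r^p}$ for some $p$. The interior gradient estimate gives $r|\nabla z|\le C\eps^{r^p}$ at distance $r$ or more. Take $r=\tau^{-2}$ and $\eta_0=1/(2p+2)$. The second estimate follows from the first and the bound on $D^2z$.
\end{proof}

\section{Short time analysis at the interface}\label{s:short}

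In this section $\tau$ is large and $\rho=\tau^{-1/3}$. We first show that $\phi$ behaves like an arrival time.

\begin{lemma}\label{l:eik}
{\rm(a)} Let $\sA\in\{K_0,K_1\}$. Suppose that a curve from $x$ to $y$ has $\sA^{-1}$-length $l\le1$, and that its $\rho$-neighbourhood lies in $O\cap\{K_D=\sA\}$. Then $\phi(y)\le\phi(x)+l+C\rho$.

{\rm(b)} Let $B\subset O$ be a Euclidean or geodesic ball. If $\psi$ is Lipschitz, $K_D\nabla\psi\cdot\nabla\psi\le1$ a.e.\ in $B$ and $\psi\le\phi$ on $\partial B$, then $\psi\le\phi+C\rho$ in $B$.
\end{lemma}

\begin{proof}
(a) Near the curve, \eqref{veq} reads $\sA\nabla\phi\cdot\nabla\phi=1+\tau^{-2}q+\tau^{-1}\dv(\sA\nabla\phi)$. Convolve with a mollifier of width $\rho$. The last term contributes $O(1/(\tau\rho))$. By Jensen's inequality the mollified function $\tilde\phi$ satisfies $\sA\nabla\tilde\phi\cdot\nabla\tilde\phi\le1+C\rho$ on the curve, and $|\tilde\phi-\phi|\le C\rho$.

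(b) Replacing $\psi$ by $\max(\psi,0)$, we may assume $0\le\psi\le C$. Testing \eqref{veq} with $\zeta^2v$, where $\zeta$ is Lipschitz with compact support, we obtain
\begin{equation}\label{agmon}
\int(\tau^2+q)\zeta^2v^2\le\int v^2K_D\nabla\zeta\cdot\nabla\zeta .
\end{equation}
Take $\zeta=\min(1,\dist(\cdot,\partial B)/\rho)\,e^{(1-\rho)\tau\psi}$ in $B$. Within distance $\rho$ of $\partial B$ we have $\psi\le\phi+C\rho$. On the rest of $B$, $K_D\nabla\zeta\cdot\nabla\zeta\le(1-\rho)^2\tau^2\zeta^2$. Hence the integral of $e^{2\tau(\psi-\phi)}$ over the rest of $B$ is at most $e^{C\rho\tau}$. Since $\psi-\phi$ is uniformly Lipschitz, the claim follows.
\end{proof}

Let $\phi$ be a locally uniform limit of functions $\phi^k$ corresponding to $\tau_k\to\infty$ and $D^k\in\cD$. Applying (b) to $\psi=\min_{\partial B_r(x)}\phi^k+c(r-|\cdot-x|)$ we get
\begin{equation}\label{nomin}
\min_{\partial B_r(x)}\phi\le\phi(x)-cr\qquad\text{for small }r .
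\end{equation}
In particular $\phi$ has no local minima.

Next we describe $v$ at the scale $1/\tau$. Let $x^k\to\bar x\in Q$, and suppose that either $x^k\in\partial D^k$ for all $k$, or $\tau_k\dist(x^k,\partial D^k)\to\infty$. By Proposition~\ref{p:lap}, a subsequence of $v^k(x^k+y/\tau_k)/v^k(x^k)$ converges, together with its one-sided gradients, to a function $V$, which we call a \emph{blow-up}. After a rotation,
\begin{equation}\label{flat}
\dv(\mathbb K\nabla V)=V\ \text{ in }\R^n,\qquad V>0,\qquad V(0)=1,
\end{equation}
where $\mathbb K$ equals a constant matrix $\sA$ for $y_n>0$ and a constant matrix $\sB$ for $y_n<0$. In the second case $\sA=\sB$ and the rotation is arbitrary.

Let $\cE_{\sB}\subset\R^{n-1}$ be the projection of the ellipsoid $\{\sB p\cdot p\le1\}$. For $\xi\in\cE_{\sB}$, let $p_{\sB}(\xi)$ be the highest point of the ellipsoid over $\xi$, and put $\Lambda_{\sB}(\xi)=\sB p_{\sB}(\xi)\cdot e_n$. This function is smooth and positive in the interior of $\cE_{\sB}$, and $\Lambda_{\sB}(0)=\sqrt{\sB_{nn}}$. Put $|y|_{\sB}^2=\sB^{-1}y\cdot y$.

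\begin{lemma}\label{l:flat}
{\rm(a)} If $V$ satisfies \eqref{flat}, then $V(y',0)=\int e^{\xi\cdot y'}d\mu(\xi)$ for a probability measure $\mu$ on $\cE_{\sA}\cap\cE_{\sB}$.

{\rm(b)} Let $W$ be continuous on $\{y_n\le0\}$, with $\dv(\sB\nabla W)=W$ in the interior and $|W|\le Ce^{\vartheta|y|_{\sB}}$ for some $\vartheta<1$. Suppose that $W(y',0)=\int e^{\xi\cdot y'}d\mu$, where $\mu$ is a finite signed measure with compact support in the interior of $\cE_{\sB}$. Then $W=\int e^{p_{\sB}(\xi)\cdot y}d\mu$. In particular $\sB\nabla W(0)\cdot e_n=\int\Lambda_{\sB}\,d\mu$.
\end{lemma}

\begin{proof}
(a) We use the classical extreme point argument, cf.\ \cite{LP}. The solutions of \eqref{flat} form a compact convex set. By the Harnack inequality, each horizontal translate of a solution is bounded by a multiple of that solution. An extreme point is therefore proportional to its horizontal translates, so it has the form $e^{\xi\cdot y'}w(y_n)$. Since $w$ is positive on each half-line, the characteristic equations of its two differential equations have real roots. This means $\xi\in\cE_{\sA}\cap\cE_{\sB}$. Choquet's theorem gives the representation.

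(b) A linear change of variables preserving the half-space reduces us to $\sB=I$. Then $p_{\sB}(\xi)\cdot y\le|\xi||y|$ for $y_n\le0$. So $W-\int e^{p_{\sB}\cdot y}d\mu$ vanishes on $y_n=0$ and is $O(e^{\vartheta'|y|})$ for some $\vartheta'<1$. By the maximum principle, its modulus is below every positive multiple of the solution $\int_{S^{n-1}}e^{\omega\cdot y}d\omega$.
\end{proof}

Now let $\tau_k\to\infty$ and $D_1^k,D_2^k\in\cD$, with corresponding functions $v^k_j,\phi_j^k$. We say that $x_0$ is a \emph{point of first arrival} if, in suitable orthonormal coordinates with origin $x_0$, there is a vertical cylinder $N\Subset O$ centred at $0$ with the following properties.
\begin{itemize}
\item[(F1)] $\partial D_j^k\cap N$ is a graph $x_n=g_j^k(x')$, and $g_j^k\to g_j$ in $C^1$, with $g_j(0)=0$.
\item[(F2)] Above both graphs, $K_{D_1^k}=K_{D_2^k}=\sA$, where $\sA\in\{K_0,K_1\}$ does not depend on $k$.
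\item[(F3)] $\phi_j^k\to\phi_j$ uniformly in $N$, and for $j=1,2$ the origin minimizes $\phi_j$ on the set $E^\infty=N\cap\{x_n\le\max(g_1,g_2)\}$.
\end{itemize}
Let $S^k$ be the graph of $\max(g_1^k,g_2^k)$, and let $E^k$ be the part of $N$ on or below $S^k$. The next lemma, proved in the Appendix, says that near $x_0$ the wave enters $E^k$ almost normally and that no comparable wave comes from inside.

\begin{lemma}\label{l:normal}
Let $x_0=0$ be a point of first arrival and let $w^k=\max(v_1^k,v_2^k)$. For every small $\sigma>0$ there is $\delta>0$ with the following property. Given any $x_*^k\in S^k\cap B_{\delta/2}$, there are $x^k\in S^k$ such that, for large $k$,
\begin{equation}\label{slow}
|x^k-x_*^k|\le C\rho_k,\qquad w^k(x)\le Cw^k(x^k)e^{2\sigma\tau_k|x-x^k|}\quad\text{for }x\in E^k\cap B_\delta .
\end{equation}
Here $C$ may depend on $\sigma$.
\end{lemma}

\begin{proposition}\label{p:refl}
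Let $x_0=0$ be a point of first arrival. Suppose that, with gradients taken from above,
\begin{equation}\label{rel}
|v_1^k-v_2^k|+\tau_k^{-1}|\nabla v_1^k-\nabla v_2^k|=o(v_1^k)\quad\text{uniformly on }S^k .
\end{equation}
Then, for large $k$, $|g_1^k-g_2^k|\le\tau_k^{-1/4}$ in a neighbourhood of $0$ that does not depend on $k$.
\end{proposition}

\begin{proof}
Fix a small $\sigma$, depending only on $K_0$ and $K_1$, and take $\delta$ from Lemma~\ref{l:normal}. If the claim fails, then along a subsequence there are points $x_*^k\in S^k\cap B_{\delta/2}$ at which, say, $g_1^k-g_2^k>\tau_k^{-1/4}$. Since $\rho_k=o(\tau_k^{-1/4})$, the points $x^k$ of the lemma lie on $\partial D_1^k$, and $\tau_k\dist(x^k,\partial D_2^k)\to\infty$.

Let $V_1,V_2$ be blow-ups of $v_1^k,v_2^k$ at $x^k$, rotated so that the rescaled sets $E^k$ tend to $\{y_n\le0\}$. The coefficient of $V_2$ is $\sA$ everywhere. That of $V_1$ is $\sA$ above and $\sB$ below, where $\{\sA,\sB\}=\{K_0(\bar x),K_1(\bar x)\}$.

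By \eqref{slow} and \eqref{rel}, $V_j\le Ce^{2\sigma|y|}$ for $y_n\le0$. The measures of Lemma~\ref{l:flat}(a) are therefore supported in $|\xi|\le2\sigma$. Lemma~\ref{l:flat}(b) and the continuity of the conormal derivative give
\[
\sA\nabla V_1(0^+)\cdot e_n=\sqrt{\sB_{nn}}+O(\sigma),\qquad \sA\nabla V_2(0^+)\cdot e_n=\sqrt{\sA_{nn}}+O(\sigma).
\]
The left-hand sides are equal by \eqref{rel}. For small $\sigma$ this contradicts (H1).
\end{proof}

\section{Uniqueness}\label{s:uniq}

\begin{proposition}\label{p:uniq}
If $D_1,D_2\in\cD$ and $u_1=u_2$ on $\Gamma\times(0,T)$, then $D_1=D_2$.
\end{proposition}

\begin{proof}
Let $U$ be the largest open subset of $\Omega$ in which $\chi_{D_1}=\chi_{D_2}$ a.e.\ and $u_1=u_2$ for all $t$. By unique continuation, $\Omega\setminus Q\subset U$. Moreover:
\begin{center}
$(*)$\quad a connected open set that meets $U$, and in which $\chi_{D_1}=\chi_{D_2}$ a.e., lies in $U$.
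\end{center}
Indeed, the two interfaces coincide in such a set, and zero Cauchy data pass from one side to the other.

Suppose that the compact set $E=\Omega\setminus U$ is not empty. Choose $\tau_k\to\infty$ so that $\phi_j^k\to\phi_j$ locally uniformly in $O$. Then $\phi_1=\phi_2$ on $\overline U\cap O$. Let $m$ be the minimum of $\min(\phi_1,\phi_2)$ on $E$, and let $F\subset E$ be the set where it is attained.

\emph{Step 1: the structure of $E$ near a point $x_0\in F$.} By \eqref{nomin} and Lipschitz continuity, for every small $r$ there is a ball of radius $cr$, centred on $\partial B_r(x_0)$, on which one of the $\phi_j$ is less than $m$. This ball lies in $U$. Hence $x_0\in\partial U$ and $\phi_1(x_0)=\phi_2(x_0)=m$. It also follows that $U$ accumulates at $x_0$ along a direction that is tangent to neither interface. Take this direction as $e_n$, and $x_0$ as the origin.

In a small cylinder $N$, each $\partial D_j$ through $x_0$ is the graph of a function $g_j$. If $x_0\notin\partial D_j$, we arrange that $\partial D_j$ does not meet $N$ and put $g_j=-\infty$. Up to a null set, $N$ is the union of
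\[
N^+=\{x_n>\max g_j\},\quad L_1=\{g_2<x_n<g_1\},\quad L_2=\{g_1<x_n<g_2\},\quad N^-=\{x_n<\min g_j\}.
\]
The set $N^+$ is connected, meets $U$ and meets no interface, so $N^+\subset U$. Therefore $\chi_{D_1}=\chi_{D_2}$ on $N^-$. One of the lenses $L_1,L_2$ lies in $D_1\setminus D_2$ and the other in $D_2\setminus D_1$. The lenses accumulate at $x_0$, since otherwise $(*)$ would give $x_0\in U$.

We claim that $N^-\subset U$. If not, $N^-$ is nonempty and, by $(*)$, disjoint from $U$. Then $E\cap N=\{x_n\le\max g_j\}$, and $x_0$ is a point of first arrival for the constant sequences $D_j^k=D_j$. The left-hand side of \eqref{rel} is zero. Proposition~\ref{p:refl} gives $g_1=g_2$ near $0$, which contradicts the accumulation of the lenses. Thus $E\cap N=L_1\cup L_2$ up to a null set.

\emph{Step 2: an energy identity.} Exchanging the indices if necessary, we may assume that $D_2\setminus\overline{D_1}$ accumulates at a point of $F$. Drop the index $k$ and put $w=v_1-v_2$. Test the equation for $v_1$ with $\zeta v_1$ and the equation for $v_2$ with $\zeta(2v_1-v_2)$. Subtracting, we get
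\begin{equation}\label{PY}
\int(\zeta\,\Pi+Y\cdot\nabla\zeta)=0,
\end{equation}
where
\begin{align*}
\Pi&=(K_{D_1}-K_{D_2})\nabla v_1\cdot\nabla v_1+K_{D_2}\nabla w\cdot\nabla w+(q_1-q_2)v_1^2+(\tau^2+q_2)w^2,\\
Y&=v_1K_{D_1}\nabla v_1-(2v_1-v_2)K_{D_2}\nabla v_2 .
\end{align*}
Both $\Pi$ and $Y$ are bounded and vanish in $U$. Moreover $|Y|\le C\tau(v_1+v_2)^2$. By (H1), (H2) and \eqref{veq}, $\Pi\ge cv_1^2$ on $D_2\setminus D_1$ for large $\tau$.

Let $\zeta$ be supported in a cylinder $N$ from Step 1. We claim that \eqref{PY} holds on each lens separately. This is clear if one of the $g_j$ is $-\infty$. Otherwise, replace $\zeta$ by $\zeta\min(1,(g_1-g_2)_+/s)$ and let $s\to0$. For fixed $\tau$ the additional term is bounded by
\[
Cs^{-1}|L_1\cap\{g_1-g_2<s\}|\le C\,|\{x':0<g_1-g_2<s\}|\to0 .
\]
This gives \eqref{PY} on $L_1$, and hence on $L_2$. By a partition of unity, \eqref{PY} holds with the integral restricted to $D_2\setminus D_1$, for every $\zeta$ supported near $F$.

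Take such a $\zeta\ge0$, equal to $1$ near $F$. On $E\cap\supp\nabla\zeta$ we have $\phi_j\ge m+\delta$ for some $\delta>0$. Therefore
\[
\int_{D_2\setminus D_1}\zeta v_1^2\le e^{-2\tau(m+\delta)+o(\tau)} .
\]
But $(D_2\setminus D_1)\cap\{\zeta=1\}$ contains a ball on which $\phi_1<m+\delta/2$. This is a contradiction, so $E=\emptyset$.
\end{proof}

\section{The stability estimates}\label{s:stab}

In this section we prove Theorem~\ref{T1}. Consider a sequence of pairs $(D_1^k,D_2^k)$ in $\cD$ with errors $\eps_k\to0$. By compactness and Propositions~\ref{p:direct} and~\ref{p:uniq}, after passing to a subsequence both inclusions converge to the same $D\in\cD$. Let $u$ be the solution for $D$. From now on we omit the index $k$ and pass to subsequences freely.

Fix a smooth vector field $e$ with $e\cdot\nu>0$ on $\partial D$, and write
\[
\partial D_2=\{x+h(x)e(x):x\in\partial D_1\}.
\]
The functions $h$ are bounded in $C^{2+\alpha}$ and tend to zero, and $d_H(\partial D_1,\partial D_2)\le C\|h\|_\infty$.

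Extend $u_j^\pm$ across $\partial D_j$ by reflection in the space variables, keeping uniform $C^{2+\alpha,1+\alpha/2}$ bounds. Put
\[
z^\pm=u_2^\pm-u_1^\pm,\qquad J_j=u_j^+-u_j^-,\qquad X_j=K_0\nabla u_j^+-K_1\nabla u_j^- ,
\]
and define $J$ and $X$ from $u$ in the same way. On $\partial D_j$ we have $J_j=0$, $X_j\cdot\nu=0$ and $\dv X_j=f(u_j)$. The functions $z^\pm$ are bounded in $C^{2+\alpha,1+\alpha/2}$ and tend to zero on their own side of $\partial D$. Hence
\begin{equation}\label{lens}
|\nabla z^\pm|+|D^2z^\pm|\to0\quad\text{uniformly on }\overline{D_1\triangle D_2}\times[0,T].
\end{equation}

The first lemma gives exact transmission conditions for $z^\pm$. Operators marked with $\partial$ act along the surface.

\begin{lemma}\label{l:trans}
On $\partial D_1\times[0,T]$ we have
\begin{equation}\label{trans}
z^-=z^++ah,\qquad K_1\nabla z^-\cdot\nu=K_0\nabla z^+\cdot\nu-\dv_\partial(hb)+\gamma h .
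\end{equation}
The function $a$ and the tangent field $b$ are bounded in $C^1(\partial D_1)$, uniformly in $t$, and $(a,b,\gamma)\to(e\cdot\nu)(\partial_\nu J,X,f(u))$ uniformly. Moreover, for each small $t_0>0$,
\begin{equation}\label{kato}
\int_{\partial D_1}|h|\le C\int_{\partial D_1}\big(|\nabla z^+|+|\nabla z^-|\big)(\cdot,t_0).
\end{equation}
\end{lemma}

\begin{proof}
On $\partial D_1$, $z^--z^+=-J_2(x)=J_2(x+he)-J_2(x)=ah$, where $a=\int_0^1e\cdot\nabla J_2(x+she)\,ds$.

Next, $(K_0\nabla z^+-K_1\nabla z^-)\cdot\nu=X_2\cdot\nu$ on $\partial D_1$. Let $\pi$ be the projection $x+se(x)\mapsto x$ onto $\partial D_1$, and let $\mathcal J$ be the Jacobian of $(x,s)\mapsto x+se(x)$. For $\psi\in C^1(\partial D_1)$ the divergence theorem gives
\[
\int_{\partial D_1}\psi X_2\cdot\nu=-\int(\chi_{D_2}-\chi_{D_1})\dv\big((\psi\circ\pi)X_2\big)=-\int_{\partial D_1}h\,(b\cdot\nabla_\partial\psi+\gamma\psi).
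\]
Here $b$ and $\gamma$ are the averages of $\mathcal J\,D\pi\,X_2$ and of $\mathcal J\dv X_2$ over the segment from $x$ to $x+he$. This proves \eqref{trans}. The bounds and limits follow from Proposition~\ref{p:direct}.

For small $t_0$, $u(\cdot,t_0)$ is positive and small on $\partial D$. By (H2), $\gamma(\cdot,t_0)\ge c>0$ for large $k$. Multiply the second identity in \eqref{trans} by ${\rm sgn}\,h$ and integrate. The term ${\rm sgn}(h)\dv_\partial(hb)=\dv_\partial(|h|b)$ has integral zero, and \eqref{kato} follows.
\end{proof}

The second lemma controls $z^+$ everywhere and $h$ on a patch.

\begin{lemma}\label{l:patch}
Let $T_1<T$. There are $\eta_0>0$ and numbers $\tau\ge c|\log\eps|^{\eta_0}$ such that
\begin{equation}\label{outer}
|z^+|+|\nabla z^+|\le C\tau^{-2}+o(1)|h|\quad\text{on }\partial D_1\times[0,T_1].
\end{equation}
Moreover, the boundary of each component of $D$ contains a point with a fixed neighbourhood in which, on $\partial D_1\times[0,T_1]$,
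\begin{equation}\label{patch}
|h|\le C\tau^{-1/4},\qquad |z^-|+|\nabla z^-|\le C\tau^{-1/8}.
\end{equation}
\end{lemma}

\begin{proof}
The sets $G=\Omega\setminus(\overline{D_1}\cup\overline{D_2})$ are connected and uniformly Lipschitz. In $G$ the function $z^+=u_2-u_1$ satisfies \eqref{ineq}. By interpolation and the Neumann condition, $|z^+|+|\nabla z^+|\le C\eps^\theta$ on a fixed portion of $\Gamma$. Let $\tau$ be given by Proposition~\ref{p:small} with $T''=T_1$. For $x\in\partial D_1$, either $x$ or $x+he$ lies in $\overline G$. So \eqref{outer} follows from that proposition and \eqref{lens}.

Use the same $\tau$ in the Laplace transform. Let $x\in\partial G\cap O$, and move along $e$ by a distance $O(\tau^{-2})$ to a point $\tilde x\in G$ with $\dist(\tilde x,\partial G)\ge\tau^{-2}$. By Proposition~\ref{p:small} and the bound $v_j\ge e^{-C\tau}$,
\[
|v_1-v_2|+|\nabla v_1-\nabla v_2|\le C\tau^2e^{-\tau^2}=o(v_1)\quad\text{at }\tilde x .
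\]
Since $\tau|x-\tilde x|\to0$, Proposition~\ref{p:lap} shows that $v_j$ and $\tau^{-1}\nabla v_j$ change by $o(v_j)$ between $\tilde x$ and $x$. Thus \eqref{rel} holds on $\partial G\cap O$.

In particular, the limits of the two phase functions agree on $\partial D$. Let $D'$ be a component of $D$. By \eqref{nomin}, each limit attains its minimum over $\overline{D'}$ on $\partial D'$. They therefore have a common minimum point, which is a point of first arrival with $\sA=K_0$. Proposition~\ref{p:refl} gives $|h|\le C\tau^{-1/4}$ near it. Interpolation with the $C^2$ bound gives $|\nabla_\partial h|\le C\tau^{-1/8}$. The estimate for $z^-$ now follows from \eqref{trans} and \eqref{outer}.
\end{proof}

We now pass from the patches to the whole interface.

\begin{proposition}\label{p:log}
If $D$ has no silent points, then $\|h\|_{L^2(\partial D_1)}\le C\tau^{-1/8}$ for a suitable $T_1<T$.
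\end{proposition}

\begin{proof}
Since $\partial D$ is compact, we can choose $T_1<T$ so that $\int_0^{T_1}(\partial_\nu J)^2dt>0$ at every point of $\partial D$. Then, for large $k$,
\begin{equation}\label{nondeg}
\int_0^{T_1}a(x,t)^2\,dt\ge c\quad\text{for all }x\in\partial D_1 .
\end{equation}
Put $\lambda=\|h\|_{L^2(\partial D_1)}$, and suppose that $\lambda\tau^{1/8}\to\infty$ along a subsequence. By \eqref{outer}, the $L^2(\partial D_1)$ norms of $z^+$ and $\nabla z^+$ are $o(\lambda)$, uniformly for $t\le T_1$.

In $D_1$ we have $z^-_t-\dv(K_1\nabla z^-)=R$ and $z^-(\cdot,0)=0$, where $R=\partial_tu_2^--\dv(K_1\nabla u_2^-)$. The function $R$ is bounded in $C^\alpha$ and vanishes in $D_2$. So it is supported in $D_1\setminus D_2$, where it is $O(\|h\|_\infty^\alpha)$. Integrating along the segments parallel to $e$, we find
\[
\Big|\int_{D_1}R\psi\Big|\le C\|h\|_\infty^\alpha\int_{\partial D_1}|h(x)|\sup_{0<s<c}|\psi(x-se)|\le o(\lambda)\|\psi\|_{H^1(D_1)} .
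\]

Multiply the equation by $z^-$. By \eqref{trans} and an integration by parts on $\partial D_1$, the boundary term is
\begin{align*}
\int_{\partial D_1}z^-K_1\nabla z^-\cdot\nu
={}&\int_{\partial D_1}(z^++ah)(K_0\nabla z^+\cdot\nu+\gamma h)+\int_{\partial D_1}h\,b\cdot\nabla_\partial z^+\\
&+\int_{\partial D_1}h^2\Big(b\cdot\nabla_\partial a-\tfrac12\dv_\partial(ab)\Big).
\end{align*}
No derivative of $h$ appears on the right, so this term is $O(\lambda^2)$. Gronwall's lemma gives
\[
\|z^-\|_{L^2(0,T_1;H^1(D_1))}\le C\lambda .
\]

Transport $z^-/\lambda$ to $D$ by the diffeomorphisms that map $D$ onto $D_1$. The resulting functions are bounded in $L^2(0,T_1;H^1(D))$, and their time derivatives are bounded in $L^2(0,T_1;H^{-1}(D))$. By the Aubin--Lions lemma they converge to a limit $Z$, weakly in the first space and strongly in $L^2(0,T_1;H^{3/4}(D))$. Hence their traces converge strongly in $L^2$.

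The limit solves $Z_t=\dv(K_1\nabla Z)$. By \eqref{patch} and $\tau^{-1/8}=o(\lambda)$, it has zero Cauchy data on a piece of the boundary of each component of $D$. So $Z=0$. It follows that $z^-$, and with it $ah=z^--z^+$, has norm $o(\lambda)$ in $L^2(\partial D_1\times(0,T_1))$. This contradicts \eqref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If (ii) were false, there would be pairs with $D_1^k\in\cD_0$ and
\[
d_H(\partial D_1^k,\partial D_2^k)>k|\log\eps_k|^{-1/k}.
\]
Then $\eps_k\to0$, and the common limit $D$ belongs to $\cD_0$. As $h$ is uniformly Lipschitz, $\|h\|_\infty\le C\|h\|_{L^1}^{1/n}$. Proposition~\ref{p:log} then bounds the Hausdorff distance by $C|\log\eps_k|^{-\eta}$ along a subsequence, for some $C,\eta>0$. This is a contradiction.

For (i) we argue in the same way, so it suffices to bound $\|h\|_{L^1}$ by $C(\log\tau)^{-\eta}$. Shift each patch of Lemma~\ref{l:patch} by $-C\tau^{-1/4}e$, so that it lies in $D_1\cap D_2$. The bound for $z^-$ in \eqref{patch} persists on the shifted patches. The set $D_1\cap D_2$ is uniformly Lipschitz, each of its components contains one of these patches, and $z^-$ satisfies \eqref{ineq} there. Proposition~\ref{p:small} and \eqref{lens} give
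\[
|\nabla z^-|\le C(\log\tau)^{-\eta}+o(1)|h|\quad\text{on }\partial D_1\times[0,T_1/2].
\]
Insert this and \eqref{outer} into \eqref{kato}, and absorb the terms $o(1)|h|$.
\end{proof}

\begin{remark}
Theorem~\ref{T1}(ii) also holds for the heat equation, $f\equiv0$. Its proof uses $f'(0)>0$ only in Step 2 of Proposition~\ref{p:uniq}. If $f\equiv0$, then $\Pi\ge c|\nabla v_1|^2-e^{-c\tau^2}$ on $D_2\setminus D_1$. Testing \eqref{veq} with a cutoff gives $\|v_1\|_{L^1(B_{r/2})}\le\|\nabla v_1\|_{L^2(B_r)}$ on a fixed ball for large $\tau$, and the same contradiction follows.
\end{remark}

\section{Absence of silent points}\label{s:silent}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Let $V$ be a blow-up along any sequence of points of $\partial D$. By Lemma~\ref{l:flat}(a), its tangential gradient at $0$ is $\int\xi\,d\mu$, which lies in the convex set $\cE_{K_0(\bar x)}$. This set is the dual unit ball of the metric that $K_0^{-1}$ induces on the tangent plane. Hence $\log v$ has Lipschitz constant at most $(1+o(1))\tau$ along $\partial D$ for this metric.

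Fix a component $D'$, a point $\bar x\in\partial D'$ and a number $\vartheta$ with $\sqrt\kappa\,\ell(D)<\vartheta<1$. Put $r=d_{K_1}(\bar x,\cdot)=\kappa^{-1/2}d_{K_0}(\bar x,\cdot)$. For large $\tau$ we obtain $v\le v(\bar x)e^{\vartheta\tau r}$ on $\partial D'$.

The squared distance $r^2$ is semiconcave on bounded sets, so $\dv(K_1\nabla r^2)\le C$ weakly. Therefore $\Theta=\exp(\vartheta\sqrt{\tau^2r^2+R^2})$ satisfies, for a large fixed $R$,
\[
\dv(K_1\nabla\Theta)\le(\vartheta^2+C/R)\tau^2\Theta\le(\tau^2+q)\Theta .
\]
By the maximum principle, $v\le v(\bar x)\Theta$ in $D'$.

A blow-up at $\bar x$ thus satisfies $V\le Ce^{\vartheta|y|_{\sB}}$ for $y_n\le0$, where $\sB=K_1(\bar x)$. Its measure $\mu$ is supported in $\cE_{K_0(\bar x)}$, a compact subset of the interior of $\cE_{\sB}$. Lemma~\ref{l:flat}(b) gives $\sB\nabla V(0^-)\cdot e_n=\int\Lambda_{\sB}\,d\mu>0$. So the current $K_1\nabla u^-\cdot\nu$ at $\bar x$ is not identically zero in time, and $\bar x$ is not silent.
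\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Openness follows from the continuous dependence of $\nabla u^\pm$ on $u_0$ and the compactness of $\partial D$. For density we use a dimension count, in the spirit of \cite{ASS}.

Choose a ball $B\Subset\Omega\setminus Q$ on which $0<u_0<1$. For $\varphi\in L^2(\Omega)$, let $y_\varphi$ solve the linearization of \eqref{P} at $u$ with initial value $\varphi$. Fix $x\in\partial D$, and let $j_\varphi(t)$ be the jump of $\partial_\nu y_\varphi$ at $(x,t)$. For $t>0$ this is a bounded functional of $\varphi\in L^2(\Omega)$. We claim that the space $\mathcal L=\{j_\varphi:\varphi\in C_c^\infty(B)\}$ has infinite dimension.

Suppose that a finite sum $\sum c_ij_\varphi(t_i)$, with $t_i>0$, vanishes for all $\varphi\in C_c^\infty(B)$. This functional equals $\int\varphi\,\psi(\cdot,0)$, where $\psi$ solves the adjoint equation for $0\le t<\frac12\min t_i$. So $\psi(\cdot,0)=0$ in $B$. By space-like unique continuation \cite{EFV}, a solution of a parabolic equation with smooth leading coefficients and bounded potential that vanishes on a ball at one time vanishes, at that time, in the whole connected region where the equation holds. Hence $\psi(\cdot,0)=0$ in $\Omega\setminus\overline D$, and the sum also vanishes for $\varphi=\chi:=\chi_{\Omega\setminus D}$.

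If $\mathcal L$ had finite dimension, it would follow that $j_\chi\in\mathcal L$, and $j_\chi$ would be bounded. But the parabolic rescalings of $y_\chi$ at $(x,0)$ converge, with their one-sided gradients, to the one-dimensional self-similar solution with initial value $\chi_{\{y_n>0\}}$. That solution has nonzero flux through the interface, and $K_0\nu\cdot\nu\ne K_1\nu\cdot\nu$. So $\sqrt t\,j_\chi(t)$ has a nonzero limit as $t\to0$. This proves the claim.

Consequently, for each $x$ there are $n$ functions $\varphi_l\in C_c^\infty(B)$ and $n$ times $t_i$ such that the matrix $(j_{\varphi_l}(t_i))$ is invertible. It remains invertible near $x$. Cover $\partial D$ by finitely many such neighbourhoods, and let $\varphi_1,\dots,\varphi_M$ be all the functions involved.

For small $s\in\R^M$ the stimulus $u_0+\sum s_l\varphi_l$ satisfies (H3), and the jump of the normal derivative is a $C^1$ function of $(x,s)$. By the implicit function theorem, the pairs $(x,s)$ for which $x$ is silent lie in finitely many $C^1$ manifolds of dimension $(n-1)+M-n=M-1$. Their projections on $\R^M$ have measure zero.
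\end{proof}

\section{Lipschitz stability and optimality}\label{s:lip}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $d=d_H(\partial D_1,\partial D_2)$. By \eqref{lipdep}, $u_1-u_2$ has Lipschitz norm at most $Cd$ on $\partial\Omega\times[0,T]$. Hence
\[
\|u_1-u_2\|_{L^2(\Gamma\times(0,T))}\le C\max_{\mathcal N}|u_1-u_2|+C\delta d ,
\]
and it suffices to prove $d\le C\|u_1-u_2\|_{L^2(\Gamma\times(0,T))}$.

Suppose that $\|u_1-u_2\|_{L^2(\Gamma\times(0,T))}/d\to0$ along a sequence in $\mathcal F$. We are then in the setting of Section~\ref{s:stab}. The definition of $\mathcal F$ shows that $h/d$ is bounded in $C^{1+\alpha}$. Writing $z^\pm=(u_2^\pm\circ\Phi-u_1^\pm)-(u_2^\pm\circ\Phi-u_2^\pm)$ and using \eqref{lipdep}, we see that $z^\pm/d$ is bounded in $C^{1+\alpha,(1+\alpha)/2}$ on its side of $\partial D_1$. Along a subsequence, $(e\cdot\nu)h/d\to H\not\equiv0$ and $z^\pm/d\to Z^\pm$, together with their gradients.

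The function $Z^+$ solves the linearized equation in $\Omega\setminus\overline D$ with zero Cauchy data on $\Gamma$, so $Z^+=0$. By \eqref{trans}, $Z=Z^-$ solves $Z_t=\dv(K_1\nabla Z)$ in $D$, with $Z(\cdot,0)=0$ and
\begin{equation}\label{lin}
Z=H\partial_\nu J,\qquad K_1\nabla Z\cdot\nu=-\dv_\partial(HX)+f(u)H\qquad\text{on }\partial D .
\end{equation}
We show that this forces $H=0$.

Take the Laplace transform. In $D$, the operator $\dv(K_1\nabla\cdot)-\tau^2$ applied to $\widehat Z$ or to $v$ gives $O(e^{-\tau^2T_1})$. On $\partial D$, $|\widehat Z|\le C\tau v$. By the maximum principle and \eqref{veq}, $|\widehat Z|\le C\tau v$ in $D$.

Let $D'$ be a component of $D$, and choose $\tau_k\to\infty$ so that $\phi^k$ converges. A minimum point $x_0$ of the limit over $\overline{D'}$ is a point of first arrival for the constant sequences $D_1^k=D_2^k=D$. Fix a small $\sigma$ and take $\delta$ from Lemma~\ref{l:normal}. Given $x_*\in\partial D\cap B_{\delta/2}(x_0)$, let $x^k\to x_*$ be the points of that lemma, and let $V$ be a blow-up at $x^k$.

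Freeze $K_0,K_1$ at $x_*$ and put $p=p_{K_1}$. As in Proposition~\ref{p:refl}, $V=\int e^{p(\xi)\cdot y}d\mu$ for $y_n\le0$, where $\mu$ is a probability measure on $|\xi|\le2\sigma$. By the transmission conditions, the jump of $\partial_nV$ on $y_n=0$ is $\int j(\xi)e^{\xi\cdot y'}d\mu$, where
\[
j(\xi)=-\frac{(K_0-K_1)p(\xi)\cdot e_n}{(K_0)_{nn}},\qquad j(0)<0 .
\]
Similarly, the jump of $\mathbb K\nabla V$ is $\int\mathsf X(\xi)e^{\xi\cdot y'}d\mu$ for a bounded horizontal field $\mathsf X$.

The functions $\widehat Z(x^k+y/\tau_k)/(\tau_kv(x^k))$ are locally bounded, and their boundary values are locally uniformly H\"older continuous. A subsequence converges locally uniformly, up to the boundary, to a solution $W$ of $\dv(K_1\nabla W)=W$ in $y_n<0$, with $|W|\le Ce^{2\sigma|y|}$. We pass to the limit in \eqref{lin}, using Green's formula with $C^2$ test functions for the second identity. On $y_n=0$ we get
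\[
W=H(x_*)\int j\,e^{\xi\cdot y'}d\mu,\qquad K_1\nabla W\cdot e_n=-H(x_*)\int\xi\cdot\mathsf X\,e^{\xi\cdot y'}d\mu .
\]
Lemma~\ref{l:flat}(b) now gives $H(x_*)\int(j\Lambda_{K_1}+\xi\cdot\mathsf X)\,d\mu=0$. The integral equals $j(0)\Lambda_{K_1}(0)+O(\sigma)$, which is not zero for small $\sigma$. Hence $H(x_*)=0$.

Thus $H$ vanishes on a piece of the boundary of each component of $D$. By \eqref{lin} and unique continuation, $Z=0$. Dividing \eqref{kato} by $d$ and passing to the limit, we obtain $H=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We use a counting argument of the type introduced in \cite{Ma,DR}, with an iteration of local regularity as in \cite{KRS}.

Place $cd^{-(n-1)/3}$ disjoint bumps of height $d$ and width $d^{1/3}$ on $\partial D$. Their $C^{2+\alpha}$ norms tend to zero with $d$. Selecting subsets of the bumps gives $2^{cd^{-(n-1)/3}}$ inclusions in $\cD$, at mutual Hausdorff distance at least $cd$.

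Let $2\delta_0=\dist(Q,\partial\Omega)$. For $0\le i\le M$ put $\Omega_i=\{x\in\overline\Omega:\dist(x,Q)>i\delta_0/M\}$. Outside $Q$, the difference $z$ of two solutions satisfies a linear parabolic equation with bounded coefficients and with zero initial and Neumann data. Suppose $|z|\le2^{-i}$ on $\Omega_i\times[0,T]$. By the rescaled H\"older estimate, $z$ oscillates by at most $2^{-i-2}$ on subsets of $\Omega_{i+1}\times[0,T]$ of parabolic diameter $c/M$. Cover $\Omega_{i+1}\times[0,T]$ by $CM^{n+2}$ such subsets, and choose a point in each.

Consider a family of solutions whose differences are at most $2^{-i}$ on $\Omega_i\times[0,T]$. At each chosen point their values lie in an interval of length $2^{-i}$, which we divide into four equal parts. By the pigeonhole principle, a proportion at least $4^{-CM^{n+2}}$ of the family takes values in the same part at every point. The differences within this subfamily are at most $2^{-i-1}$ on $\Omega_{i+1}\times[0,T]$.

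We start at $i=0$, since $0\le u\le1$. After $M$ steps a proportion at least $4^{-CM^{n+3}}$ of the inclusions remains, and their data differ by at most $2^{-M}$ on $\partial\Omega\times[0,T]$. At least two inclusions remain if $M$ is the integer part of $c\,d^{-(n-1)/(3(n+3))}$ with $c$ small.
\end{proof}

\section{Conclusions and perspectives}

One activation determines a conducting ischemic region of any size in a stable way. For a large conductivity contrast, or for a generic stimulus, the modulus is logarithmic and this type of modulus is optimal. With finitely many shape parameters the problem is Lipschitz stable from finitely many electrode readings, which is consistent with the experiments on discrete data in \cite{BCCMR}.

Some questions remain open. Our constants come from compactness arguments and are not explicit, and we have not determined the best exponent $\eta$. We do not know whether silent points can occur at low contrast, nor whether the second logarithm in Theorem~\ref{T1}(i) is then necessary. The estimates do not cover inclusions that touch $\partial\Omega$, models with gating variables, or measurements taken on the torso.

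\section{Appendix -- Proof of Lemma~\ref{l:normal}}

Steps 1--3 concern one of the two media, so we drop the index $j$. We write $\rho=\rho_k$ and $d=d_{\sA}$. Let $\mathcal B\Subset N$ be a small closed geodesic ball centred at $0$, geodesically convex, on which $d$ is smooth off the diagonal. Put
\[
m^k=\inf_{E^k}\phi^k,\qquad \Psi^k(x)=\min_{y\in\partial\mathcal B}\big(\phi^k(y)+d(y,x)\big).
\]
Then $m^k\to m=\phi(0)$, and $\Psi^k$ converges uniformly to the function $\Psi$ built from $\phi$. Also $\sA\nabla\Psi^k\cdot\nabla\Psi^k\le1$, and $\Psi^k\le\phi^k$ on $\partial\mathcal B$.

\emph{Step 1: a lower bound for $\phi^k$.} Let $x\in E^k\cap\mathcal B$ and let $y$ be a minimizer for $\Psi^k(x)$. Let $\tilde x$ be the first point of the geodesic from $y$ to $x$ that is within distance $\rho$ of $E^k$, and put $l=d(\tilde x,x)$. By (F2) and Lemma~\ref{l:eik}(a),
\begin{equation}\label{A1}
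m^k-C\rho\le\phi^k(\tilde x)\le\Psi^k(x)-l+C\rho,\qquad \Psi^k(\tilde x)\le\Psi^k(x)-l .
\end{equation}
Thus $\Psi^k\ge m^k-C\rho$ on $E^k\cap\mathcal B$. The function $\min(\Psi^k,m^k-C\rho)$ is constant on this set, so Lemma~\ref{l:eik}(b) applies to it. We obtain
\begin{equation}\label{A2}
\phi^k\ge\min(\Psi^k,m^k)-C\rho\quad\text{in }\mathcal B .
\end{equation}

\emph{Step 2: normal incidence.} In the limit, $\Psi\ge m$ on $E^\infty\cap\mathcal B$ and $\phi\ge\min(\Psi,m)$. Since $0$ is not a local minimum of $\phi$, we have $\Psi(0)=m$. So for each minimizer $y$ of $\Psi(0)$, the function $d(y,\cdot)$ attains its minimum over $E^\infty\cap\mathcal B$ at $0$. Its gradient at $0$ is then a positive multiple of both $(\nabla g_1(0),-1)$ and $(\nabla g_2(0),-1)$. Hence the two graphs are tangent at $0$. The gradient is a vector $p_0$ that does not depend on $y$, because $\sA(0)p_0\cdot p_0=1$.

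For $x$ near $0$ and large $k$, the minimizers for $\Psi^k(x)$ are close to those for $\Psi(0)$. So there is $\delta_0>0$ such that $|\nabla\Psi^k-p_0|\le\sigma/2$ a.e.\ in $B_{\delta_0}$ for large $k$. By tangency and (F1), we can also arrange that $p_0\cdot(x-x_*)\ge-\frac\sigma2|x-x_*|$ for $x\in E^k\cap B_{\delta_0}$ and $x_*\in S^k\cap B_{\delta_0}$. For such points,
\begin{equation}\label{A3}
\Psi^k(x)\ge\Psi^k(x_*)-\sigma|x-x_*| .
\end{equation}

\emph{Step 3: the same inequality for $\phi^k$.} Let $\delta$ be much smaller than $\sigma\delta_0$, and let $x_*\in S^k\cap B_\delta$. For large $k$, $|\Psi^k(x_*)-m^k|\le C\delta$. Consider
\[
\psi=\min\big(\Psi^k,\ \Psi^k(x_*)-\sigma|\cdot-x_*|\big)\quad\text{in }B_{\delta_0}.
\]
By \eqref{A3}, $\psi$ equals the second entry on $E^k$. So it satisfies the gradient condition of Lemma~\ref{l:eik}(b) when $\sigma$ is small. On $\partial B_{\delta_0}$ we have $\psi\le\min(\Psi^k,m^k)\le\phi^k+C\rho$, by \eqref{A2}. Hence $\phi^k\ge\psi-C\rho$ in $B_{\delta_0}$.

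Now apply \eqref{A1} with $x=x_*$. It gives $l\le C\delta$, so $\tilde x\in B_{\delta_0/2}$. Using \eqref{A3} at the point of $E^k$ nearest to $\tilde x$, we get
\[
\Psi^k(x_*)-C\sigma l-C\rho\le\Psi^k(\tilde x)\le\Psi^k(x_*)-l .
\]
Thus $l\le C\rho$, and \eqref{A1} yields $\phi^k(x_*)\le\Psi^k(x_*)+C\rho$. Altogether,
\begin{equation}\label{A4}
\phi^k(x)\ge\phi^k(x_*)-\sigma|x-x_*|-C\rho\qquad\text{for }x\in E^k\cap\overline{B_\delta},\ x_*\in S^k\cap B_\delta .
\end{equation}

\emph{Step 4: the choice of $x^k$.} Take $\delta$ that works for both media. Then \eqref{A4} also holds for $\min(\phi_1^k,\phi_2^k)=-\tau_k^{-1}\log w^k$. Let $\tilde x^k$ maximize $w^k(x)e^{-2\sigma\tau_k|x-x_*^k|}$ over $E^k\cap\overline{B_\delta}$. By \eqref{A4}, $\sigma|\tilde x^k-x_*^k|\le C\rho$. By the triangle inequality,
\[
w^k(x)\le w^k(\tilde x^k)e^{2\sigma\tau_k|x-\tilde x^k|}\quad\text{on }E^k\cap B_\delta .
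\]

Suppose that $\tau_k\dist(\tilde x^k,S^k)$ is unbounded. Rescale at $\tilde x^k$ whichever of $v_1^k,v_2^k$ is larger at that point. In the limit we get a solution of $\dv(\mathbb K\nabla V)=V$ in $\R^n$, with $\mathbb K$ bounded and elliptic and $0<V\le e^{2\sigma|y|}$. Inequality \eqref{agmon}, with $\tau=1$, $q=0$ and $\zeta=e^{-3\sigma|y|}$, gives $1\le C\sigma^2$. This is false for small $\sigma$.

So $\dist(\tilde x^k,S^k)\le C/\tau_k$. Let $x^k$ be the point of $S^k$ nearest to $\tilde x^k$. By Proposition~\ref{p:lap}, $w^k(\tilde x^k)\le Cw^k(x^k)$, and \eqref{slow} follows.\hfill$\Box$

\end{document}
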